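\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}

\title{A proof of the P\'olya criterion on spheres\\ by intersecting caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, valid in every dimension, of the P\'olya criterion of Beatson, zu Castell and Xu for strict positive definiteness on spheres. We write the truncated power $(t-\theta)_+^{\lambda+1}$ as a positive sum of volumes of intersections of two caps of radius $t/2$, taken on spheres of increasing dimension. Each volume is visibly a Gram kernel. The proof uses calculus only, with no orthogonal polynomials, Bessel functions or harmonic analysis. As a supplement, the same idea proves the integral inequality conjectured by these authors for every real $\lambda>0$.
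\end{abstract}

\section{Introduction}

Let $\Sp^m$ be the unit sphere in $\R^{m+1}$. A continuous function $g:[0,\pi]\to\R$ is \emph{positive definite} on $\Sp^m$ if
\begin{equation}\label{Q}
 Q(g):=\sum_{i,j=1}^N u_iu_j\,g\bigl(\arccos(x_i\cdot x_j)\bigr)\ge0
\end{equation}
for all distinct $x_1,\dots,x_N\in\Sp^m$ and all nonzero $u\in\R^N$. It is \emph{strictly positive definite} if the inequality is always strict. We regard $\Sp^m$ as the equator of $\Sp^{m+1}$, so both properties pass to lower dimensions.

\begin{thm}\label{main}
Let $d\ge3$ and $\lambda=\lceil (d-2)/2\rceil$. Suppose that $g\in C^\lambda[0,\pi]$, that $\operatorname{supp}g\subset[0,\pi)$, and that $(-1)^\lambda g^{(\lambda)}$ is convex. Then $g$ is positive definite on $\Sp^{d-1}$, and it is strictly positive definite unless $g\equiv0$.
\end{thm}

This contains the main theorem of Beatson, zu Castell and Xu \cite[Theorem 1.3]{BCX}. They assume in addition that $d\le8$ and that the right derivative $g^{(\lambda+1)}(0)$ is finite. For strictness they assume that $g^{(\lambda)}$ is not a linear polynomial, which implies $g\not\equiv0$.

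\paragraph{Previous proofs.}
The known approach starts from Schoenberg's characterization \cite{Sch} of positive definiteness by the signs of the Gegenbauer coefficients. In \cite{BCX} the criterion is reduced to the case $\delta=\lambda+1$ of the inequality
\begin{equation}\label{F}
 F_n^{\lambda,\delta}(t):=\int_0^t(t-\theta)^\delta\,C_n^\lambda(\cos\theta)\sin^{2\lambda}\theta\,d\theta>0
 \qquad(n\ge0,\ 0<t\le\pi),
\end{equation}
conjectured there for all real $\lambda>0$ and $\delta\ge\lambda+1$.

\begin{itemize}
\item In \cite{BCX}, \eqref{F} is established for $\lambda=1,2,3$ by separate arguments. The last two use bounds for zeros of $C_n^\lambda$, numerical root finding and plots. A separate decay estimate gives convergence of the Gegenbauer series. Gneiting \cite{G13} relaxed the side conditions on $g$ in the same dimensions.

\item Xu \cite{Xu} proved \eqref{F} for $\delta\ge\lceil\lambda\rceil+1$, and so obtained the criterion for all $d$. He passes to Jacobi polynomials, iterates a quadratic transformation, and in the limit applies Gasper's positivity theorem for Bessel integrals (see \cite{Gas}).

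\item For odd $m\ge3$, a radial positive definite function on $\R^m$ with support radius at most $\pi$ remains positive definite on $\Sp^m$. This is due to Gneiting \cite{G13} for $m=3$. In general it was stated by Nie and Ma \cite{NM} and proved by Feng and Ge \cite{FG} using Bessel asymptotics. Lu \cite{Lu} obtained strict positive definiteness by showing that every Gegenbauer coefficient is positive. Together with Askey's Euclidean criterion \cite{Ask}, this gives another proof. Lu also proved that $(t-\theta)_+^{(m+1)/2}$ is strictly positive definite on $\Sp^m$ for all $m\ge2$ and $0<t\le\pi$. (Our account of \cite{Lu} rests on its abstract and on the summary in \cite{HZ}.)
\end{itemize}

\paragraph{What is new.}
The contribution is the proof in Section~\ref{proof}, whose key is the identity of Lemma~\ref{series}. It exhibits $Q(g)$ directly as an integral of squares. Gegenbauer coefficients never appear, so their signs and their decay need no study. The proof also does without Schoenberg's theorem, the spectral criteria for strictness, the theorems of Askey and Gasper, and any transfer from $\R^m$.

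Section~\ref{real} is a supplement and is not needed for Theorem~\ref{main}. It proves \eqref{F} in the whole conjectured range. The results quoted above reach the exponent $\delta=\lambda+1$ when $2\lambda$ is an integer, and we know of no earlier proof for all real $\lambda>0$.

\paragraph{Borrowed ideas.}
Mixing self-convolutions of indicator functions is the classical way to prove P\'olya's criterion on the line. Gneiting \cite{G99} developed it for balls in $\R^m$, and Gasper's expansions in squares of Bessel functions \cite{Gas} are an analytic relative. Formulas for intersections of spherical caps are known \cite{BC,BGKZ,EI}, and we claim no novelty for Lemma~\ref{caps}. The final reduction to truncated powers is standard \cite{Ask,BCX,Wil}. Both steps are proved below.

\section{Proof of Theorem \ref{main}}\label{proof}

In this section $\lambda\ge1$ is an integer. Fix $0<t<\pi$, put $c=\cos(t/2)\in(0,1)$, and define
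\[
 w(s)=1-\frac{c^2}{\cos^2(s/2)}\quad(0\le s\le t),\qquad w(s)=0\quad(t<s\le\pi).
\]
For $k\ge1$ let $\sigma_k$ be the uniform probability measure on $\Sp^{2k+1}$, and let
$B_k(x)=\{z\in\Sp^{2k+1}:z\cdot x>c\}$ be the cap with centre $x$ and radius $t/2$. For $x,y\in\Sp^{2k+1}$ at angle $\theta\in[0,\pi]$, put
\[
 V_k(\theta)=\sigma_k\bigl(B_k(x)\cap B_k(y)\bigr).
\]

\begin{lem}\label{caps}
$\displaystyle V_k(\theta)=\frac1{2\pi}\int_\theta^\pi w(s)^k\,ds$.
\end{lem}

\begin{proof}
Rotate so that $x$ and $y$ lie in the plane of the first two coordinates, at polar angles $0$ and $\theta$. Write a uniformly random point of $\Sp^{2k+1}$ as
\[
 z=(\cos\beta\cos\varphi,\ \cos\beta\sin\varphi,\ \omega\sin\beta),
 \qquad 0\le\beta\le\tfrac\pi2,\quad\omega\in\Sp^{2k-1}.
\]
The surface element is $\cos\beta\,\sin^{2k-1}\beta\,d\beta\,d\varphi\,d\omega$. So $\varphi$ is uniform on the circle and independent of $\rho=\cos\beta$, and
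\begin{equation}\label{tail}
 \Pb(\rho>a)=(1-a^2)^k\qquad(0\le a\le1).
\end{equation}
Given $\rho$, the conditions $z\cdot x>c$ and $z\cdot y>c$ read $\rho\cos\varphi>c$ and $\rho\cos(\varphi-\theta)>c$. They define two arcs, possibly empty, centred at $0$ and $\theta$ and of the same length $L<\pi$. Their overlap has length $(L-\theta)_+$. Hence
\[
 2\pi V_k(\theta)=\E\,(L-\theta)_+=\int_\theta^\pi\Pb(L>s)\,ds .
\]
Finally, $L>s$ means $\rho\cos(s/2)>c$. By \eqref{tail} this has probability $w(s)^k$.
\end{proof}

\begin{lem}\label{series}
There are numbers $b_k>0$, independent of $\theta$, such that
\[
 (t-\theta)_+^{\lambda+1}=\sum_{k=\lambda}^\infty b_kV_k(\theta)\qquad(0\le\theta\le\pi).
\]
\end{lem}

\begin{proof}
For $0<s\le t$, the number $w=w(s)$ ranges over $[0,1-c^2)$, and $s=2\arccos\bigl(c/\sqrt{1-w}\bigr)$. Therefore
\[
 \frac{d(t-s)}{dw}=\frac{c}{(1-w)\sqrt{1-c^2-w}} .
\]
By the binomial series, the right side is a power series in $w$ with positive coefficients, convergent for $|w|<1-c^2$. Since $t-s=0$ at $w=0$, we get
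\[
 (t-s)_+=\sum_{k=1}^\infty a_kw(s)^k\qquad(0<s\le\pi)
\]
with all $a_k>0$; for $s>t$ both sides vanish. Raising this to the power $\lambda$ gives
$(t-s)_+^\lambda=\sum_{k\ge\lambda}a_k'w(s)^k$ with all $a_k'>0$. The terms are nonnegative, so we may integrate term by term over $\theta<s<\pi$. Lemma~\ref{caps} gives the claim, with $b_k=2\pi(\lambda+1)a_k'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $d-1\le2\lambda+1$, it suffices to work on $\Sp^{2\lambda+1}$. Fix distinct points $x_1,\dots,x_N$ there and a nonzero $u\in\R^N$, and let $Q$ be as in \eqref{Q}.

\emph{Truncated powers.} For $k\ge\lambda$ the points lie in $\Sp^{2k+1}$, and
\[
 Q(V_k)=\int_{\Sp^{2k+1}}\Bigl(\sum_{j=1}^Nu_j\mathbf 1_{B_k(x_j)}\Bigr)^2d\sigma_k\ge0 .
\]
For $k>\lambda$ the inequality is strict. To see this, choose $i$ with $u_i\ne0$ and a unit vector $e\in\R^{2k+2}$ orthogonal to all the $x_j$. Put $z=ax_i+\sqrt{1-a^2}\,e$, with $a$ slightly larger than $c$. Then $z\cdot x_i=a>c$, while $z\cdot x_j=a\,x_i\cdot x_j<c$ for $j\ne i$. So the integrand equals $u_i^2$ near $z$. Lemma~\ref{series} now gives
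\begin{equation}\label{strict}
 Q\bigl((t-\cdot)_+^{\lambda+1}\bigr)=\sum_{k\ge\lambda}b_kQ(V_k)>0\qquad\text{for every }t\in(0,\pi).
\end{equation}

\emph{General $g$.} The function $\psi=(-1)^\lambda g^{(\lambda)}$ is convex and vanishes near $\pi$. Its right derivative is therefore nondecreasing and right-continuous on $(0,\pi)$, and vanishes near $\pi$. So it equals $\theta\mapsto-\mu((\theta,\pi))$ for a nonnegative measure $\mu$ on $(0,\pi)$. Integrate $\lambda+1$ times from $\theta$ to $\pi$. There are no boundary terms at $\pi$, and Tonelli's theorem gives
\[
 g(\theta)=\frac1{(\lambda+1)!}\int_{(0,\pi)}(t-\theta)_+^{\lambda+1}\,d\mu(t)\qquad(0\le\theta\le\pi).
\]
In particular these integrals are finite, and so
\[
 Q(g)=\frac1{(\lambda+1)!}\int_{(0,\pi)}Q\bigl((t-\cdot)_+^{\lambda+1}\bigr)\,d\mu(t).
\]
By \eqref{strict} this is positive unless $\mu=0$, in which case $g\equiv0$.
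\end{proof}

\begin{rem}
The proof gives more than positive definiteness. Group the points $z$ according to which caps contain them. This writes the matrix $[g(\arccos(x_i\cdot x_j))]$ as a nonnegative combination of the matrices $vv^{T}$ with $v\in\{0,1\}^N$. In particular the matrix is completely positive.
\end{rem}

\section{Supplement: the integral inequality for real $\lambda$}\label{real}

\begin{thm}\label{conj}
Inequality \eqref{F} holds for all real $\lambda>0$ and $\delta\ge\lambda+1$.
\end{thm}

This is the sufficiency part of \cite[Conjecture 1.4]{BCX}, restated as \cite[Conjecture 1.1]{Xu}. We do not discuss necessity.

Let $R_k=C_k^\lambda/C_k^\lambda(1)$, and let $\nu$ be the probability measure on $[0,\pi]$ proportional to $\sin^{2\lambda}\theta\,d\theta$. We use two classical facts \cite[\S18.3 and (18.17.5)]{DLMF}. The functions $R_k(\cos\theta)$ are orthogonal in $L^2(\nu)$, and Gegenbauer's product formula holds:
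\begin{equation}\label{prod}
 R_k(\cos\alpha)R_k(\cos\theta)
 =\frac{\int_0^\pi R_k(\cos\alpha\cos\theta+\sin\alpha\sin\theta\cos\eta)\sin^{2\lambda-1}\eta\,d\eta}
 {\int_0^\pi\sin^{2\lambda-1}\eta\,d\eta}.
\end{equation}

Fix $n\ge0$. For bounded measurable $f$ on $(0,\pi)$ put
\[
 A(s)=\int_0^sR_n(\cos\theta)\,d\nu(\theta),\qquad J(f)=\int_0^\pi f(s)A(s)\,ds .
\]
By Fubini's theorem,
\begin{equation}\label{J}
 J(f)=\int_0^\pi\Bigl(\int_\theta^\pi f(s)\,ds\Bigr)R_n(\cos\theta)\,d\nu(\theta).
\end{equation}
Thus $F_n^{\lambda,\delta}(t)$ is a positive multiple of $J\bigl((t-\cdot)_+^{\delta-1}\bigr)$. Since $A$ is bounded, $J$ commutes with sums and integrals of nonnegative functions whose total is bounded. We now write $w_t$ for the function $w$ of Section~\ref{proof}.

\begin{lem}\label{square}
For $0<t<\pi$ we have $J(w_t^\lambda)=2\pi A(t/2)^2$.
\end{lem}

\begin{proof}
Let $z$ be a random point of the unit disc with density $\frac\lambda\pi(1-|z|^2)^{\lambda-1}$, and put $Z_\theta=z_1\cos\theta+z_2\sin\theta$. The law of $z$ is rotation invariant, and $\rho=|z|$ satisfies \eqref{tail} with $\lambda$ in place of $k$. Let $\chi$ be the indicator function of $(\cos(t/2),1]$. The proof of Lemma~\ref{caps} gives
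\begin{equation}\label{disc}
 \E[\chi(Z_0)\chi(Z_\theta)]=\frac1{2\pi}\int_\theta^\pi w_t(s)^\lambda\,ds .
\end{equation}
In the coordinates $z=(\cos\alpha,\sin\alpha\cos\eta)$, with $\alpha,\eta\in(0,\pi)$, the density is proportional to $\sin^{2\lambda}\alpha\,\sin^{2\lambda-1}\eta$. So $\alpha$ has law $\nu$, and \eqref{prod} says that $\E[R_k(Z_\theta)\mid Z_0]=R_k(Z_0)R_k(\cos\theta)$.

Write $\hat f=\int f(\cos\theta)R_n(\cos\theta)\,d\nu(\theta)$. By orthogonality, the identity
\[
 \int_0^\pi\E[\chi(Z_0)f(Z_\theta)]\,R_n(\cos\theta)\,d\nu(\theta)=\hat\chi\,\hat f
\]
holds for each $f=R_k$, and hence for all polynomials. All the $Z_\theta$ have the same law on $[-1,1]$. Both sides are continuous in $f$ for the $L^1$ norm of that law, and polynomials are dense, so the identity holds for $f=\chi$. Since $\hat\chi=A(t/2)$, the lemma follows from \eqref{J} and \eqref{disc}.
\end{proof}

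\begin{lem}\label{beta}
{\rm(a)} $J(w_t^q)>0$ for $q>\lambda$ and $0<t<\pi$.\quad
{\rm(b)} $J\bigl(\cos^q(\cdot/2)\bigr)>0$ for $q>0$.
\end{lem}

\begin{proof}
Put $X=\tan^2(s/2)$, $T=\tan^2(t/2)$ and $U=\tan^2(\tau/2)$, where $0<\tau<\pi$. Then $(U-X)_+=(1+U)w_\tau(s)$. With $J$ acting in the variable $s$, Lemma~\ref{square} gives
\[
 J\bigl((U-X)_+^\lambda\bigr)=2\pi(1+U)^\lambda A(\tau/2)^2 .
\]
The derivative $A'$ has finitely many zeros in $(0,\pi)$, and so does $A$ by Rolle's theorem. Hence this quantity is positive for all but finitely many $U>0$. Now apply $J$ to the beta integrals
\begin{align*}
 (1+T)^qw_t(s)^q=(T-X)_+^q
 &=\frac1{\mathrm B(\lambda+1,q-\lambda)}\int_0^T(T-U)^{q-\lambda-1}(U-X)_+^\lambda\,dU,\\
 \cos^q(s/2)=(1+X)^{-q/2}
 &=\frac1{\mathrm B(\lambda+1,q/2)}\int_0^\infty(1+U)^{-q/2-\lambda-1}(U-X)_+^\lambda\,dU.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
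Let $p=\delta-1\ge\lambda$ and $0<t\le\pi$. For $0<s<\pi$ put $h=(t-s)_+/2\in[0,\pi/2)$ and $y=\sin h$. We must show that $J(h^p)>0$.

By Euler's product for the sine, $\log(h/\sin h)=-\sum_{l\ge1}\log\bigl(1-h^2/(l\pi)^2\bigr)$. This is a power series in $h$ with nonnegative coefficients, convergent for $|h|<\pi$. Multiply it by $p$, exponentiate, and substitute $h=\arcsin y$, whose Taylor coefficients are also nonnegative. We obtain
\[
 h^p=\sum_{j=0}^\infty e_jy^{p+j},\qquad e_0=1,\quad e_j\ge0 .
\]
It therefore suffices to show that $J(y^q)>0$ for every $q\ge\lambda$.

If $t=\pi$, then $y=\cos(s/2)$ and Lemma~\ref{beta}(b) applies.

If $t<\pi$, put $b=\sin(t/2)$, $c=\cos(t/2)$ and $w=w_t(s)\in[0,b^2)$. For $s\le t$ we have $\cos(s/2)=c/\sqrt{1-w}$ and $\sin(s/2)=\sqrt{b^2-w}/\sqrt{1-w}$. Hence
\[
 y=\frac{c\,\bigl(b-\sqrt{b^2-w}\bigr)}{\sqrt{1-w}}
  =\frac c{2b}\cdot\frac{w}{\sqrt{1-w}\,\bigl(1-K(w)\bigr)},
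 \qquad K(w)=\frac{1-\sqrt{1-w/b^2}}2 .
\]
This also holds for $s>t$, where $y=w=0$. The Taylor coefficients of $K$ are nonnegative, $K(0)=0$, and $K(w)<1/2$. Expanding $(1-w)^{-q/2}$ and $(1-K)^{-q}$ by the binomial series gives
\[
 y^q=\sum_{k=0}^\infty d_kw^{q+k},\qquad d_k>0 .
\]
By Lemmas~\ref{square} and~\ref{beta}(a), $J(w^{q+k})$ is nonnegative for $k=0$ and positive for $k\ge1$. Hence $J(y^q)>0$.
\end{proof}

\end{document}
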